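\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}{\le_{\rm cx}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Law}{Law}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
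\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Monge Martingale Transports and Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A martingale coupling is (backward) Monge if its initial value is a function of its terminal value. Such couplings exist on the line when the terminal law is atomless, but atoms, or singular laws in higher dimension, can rule them out. We show that for i.i.d.\ sequences and maps commuting with the shift, entropy is the only obstruction. For instance, if $\nu$ has finite entropy, an i.i.d.\ sequence with law $\nu$ has a stationary conditional expectation that is i.i.d.\ with law $\mu$ if and only if $\mu\cx\nu$ and $H(\mu)\le H(\nu)$. This follows from a result on arbitrary couplings $(X,Y)$ in Polish spaces: a coupling is the one-site law of a factor map between the two Bernoulli shifts if and only if $H(X|Y)\le H(Y|X)$, and of an isomorphism if and only if equality holds. The factor map can be chosen adapted, and such that the whole output sequence reveals no more about an input letter than the corresponding output letter does. Thus the theorems of Ornstein and Sinai on Bernoulli shifts hold with a prescribed coupling. Consequences include a general monotone isomorphism theorem, the denseness of stationary Monge martingale transports in every dimension, and a mimicking theorem.
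\end{abstract}

\section{Introduction}

Martingale optimal transport, which goes back to \citet{BHP13} and \citet{GHT14}, studies couplings $(X,Y)$ of two laws $\mu,\nu$ on $\R^d$ that satisfy $\E[Y|X]=X$. We write $\M(\mu,\nu)$ for the set of these martingale transports. By \citet{S65}, it is nonempty exactly when $\mu$ precedes $\nu$ in the convex order, $\mu\cx\nu$.

A basic question in any transport problem is whether randomization is needed, that is, whether couplings can be replaced by maps; see \citet{P07} for the classical case. \citet{NWZ24} found that for martingales this question should be asked backward in time. A \emph{Monge martingale transport} (MMT) is a martingale transport under which $X$ is a function of $Y$. They proved that for $d=1$ and atomless $\nu$, MMTs exist and are dense in $\M(\mu,\nu)$, and they conjectured analogues in $\R^d$ and for the supermartingale and directional constraints. \citet{E26} has obtained denseness in $\R^d$ when $\nu$ is atomless and some martingale transport has full-dimensional conditional supports.

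These results need $\nu$ to be diffuse. If $\nu$ is discrete, an MMT must sort its atoms into groups with exactly the right masses and barycenters, and already the first two marginals of simple random walk admit none. In $\R^2$ there are even atomless marginals without an MMT. Such examples mix two obstacles: the arithmetic of a single sample, and a real shortage of randomness in $Y$. Our aim is to remove the first and to determine the second exactly.

To this end we pass to i.i.d.\ sequences, as is customary in information theory and ergodic theory. Let $\bY=(Y_t)_{t\in\Z}$ be i.i.d.\ with law $\nu$. We look for a function $\bX$ of $\bY$ that commutes with the shift, is i.i.d.\ with law $\mu$, and satisfies
\[
 \E[Y_t|\bX]=X_t\quad\text{for all }t,
\]
where the conditioning is on the entire sequence. This is an MMT from $\mu^\Z$ to $\nu^\Z$ that uses the same rule at every site. Theorem~\ref{th:mart} shows that one exists if and only if some martingale transport $(X,Y)$ of $\mu$ and $\nu$ satisfies
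\begin{equation}\label{eq:E}
 H(X|Y)\le H(Y|X),
\end{equation}
where $H$ is the conditional Shannon entropy. No regularity of the marginals is required and the dimension plays no role. If one marginal has finite entropy, the criterion reads $\mu\cx\nu$ and $H(\mu)\le H(\nu)$.

The martingale constraint is only one instance. Our main results (Theorems~\ref{th:exist} and~\ref{th:iso}) concern an arbitrary coupling $\pi$ of two laws on Polish spaces. It is the law of $(X_0,Y_0)$ for a factor map from the Bernoulli shift $\nu^\Z$ onto $\mu^\Z$ if and only if \eqref{eq:E} holds, and for an isomorphism if and only if \eqref{eq:E} is an equality. Moreover, the factor map can be chosen so that $X_t$ depends only on $Y_t,Y_{t-1},\dots$ and so that the conditional law of $Y_t$ given all of $\bX$ is the kernel of $\pi$ at $X_t$.

For $\pi=\mu\otimes\nu$, these statements contain the isomorphism theorem of \citet{O70a,O70b} and, for i.i.d.\ sources, the one-sided factor theorem of \citet{Si64}. Neither is used in our proofs. The closest earlier work treats the constraint $X_t\le Y_t$ on finite alphabets. \citet{B05} constructed monotone factors when $H(\mu)<H(\nu)$ and $\mu$ has two atoms. \citet{QS16} removed the restriction to two atoms, by a method that is not tied to the particular relation $\le$, but left open the equal-entropy and one-sided cases. \citet{So17} obtained monotone isomorphisms in special cases, notably for two symbols. Corollary~\ref{co:mono} settles the equal-entropy and one-sided cases in general. We are not aware of earlier factor theorems with a constraint, like the martingale property, that is conditional on the whole output.

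We also show that stationary MMTs are dense among stationary martingale transports (Theorem~\ref{th:dense}). In particular, the weak denseness asserted in the three conjectures of \citet{NWZ24} holds for i.i.d.\ sequences. This does not decide those conjectures for a single pair $(X,Y)$. A further application is a mimicking theorem: every Markov martingale with finite, nondecreasing marginal entropies is one coordinate of a backward deterministic martingale of i.i.d.\ sequences (Corollary~\ref{co:mimic}).

The proof uses the Baire category approach to Ornstein's theorem due to \citet{BR77} and \citet{BKS00}, which \citet{QS16} adapted to constraints. As in the star-joinings of \citet{dJ90}, randomness left over in one block is used to generate the next. We extract it by hashing, as in privacy amplification \citep{BBCM95}, and spend it through the interval algorithm \citep{HH97}. The idea of correcting nearly independent bits to exactly independent ones appears in \citet{GP13}. The difficulty is that every approximation must satisfy the constraints \emph{exactly}, even with no entropy to spare. We achieve this by adding spare sites that create an entropy surplus, by masking the extracted bits so that they reveal nothing about any single word, and by placing the blocks with a rule that never inspects their content.

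Section~\ref{se:main} states the main results and Section~\ref{se:appl} gives the applications. The proofs are in Section~\ref{se:proofs}, and Section~\ref{se:concl} lists open questions.

\section{Main results}\label{se:main}

Let $\mu,\nu$ be Borel probability measures on Polish spaces $\sX,\sY$. For a coupling $\pi$ of $\mu$ and $\nu$ we write $\pi=\mu(\dd x)\pi_x(\dd y)$, and $(X,Y)$ denotes a pair with law $\pi$.

Logarithms are to base $2$. The entropy $H(\mu)\in[0,\infty]$ is the Shannon entropy if $\mu$ is purely atomic, and is infinite otherwise. The conditional entropy $H(X|Y)=H_\pi(X|Y)$ is the mean entropy of the conditional law of $X$ given $Y$. We fix Borel maps $P_1,P_2,\dots$ on $\sX$ with finite ranges, each a function of the next, which together separate points. Then $H(P_k(X)|Y)\uparrow H(X|Y)$. With $I(X;Y)$ denoting mutual information, we have $H(\mu)=H(X|Y)+I(X;Y)$ and $H(\nu)=H(Y|X)+I(X;Y)$. Hence,
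\begin{equation}\label{eq:finite}
 \text{if }H(\mu)\wedge H(\nu)<\infty,\text{ then \eqref{eq:E} is equivalent to }H(\mu)\le H(\nu),
\end{equation}
whatever the coupling, and likewise for the equalities.

A \emph{stationary transport} is a coupling $\lambda$ of $\mu^\Z$ and $\nu^\Z$ that is invariant under the shift $\theta$. We denote the two sequences by $\bX=(X_t)_{t\in\Z}$ and $\bY=(Y_t)_{t\in\Z}$. Each is i.i.d., but the pairs $(X_t,Y_t)$ need not be independent. The law of $(X_0,Y_0)$ is the \emph{one-site law} of $\lambda$. We call $\lambda$ \emph{Monge} if $\bX$ is a.s.\ a function of $\bY$. In that case $X_t=\varphi(\theta^t\bY)$ for a Borel map $\varphi:\sY^\Z\to\sX$, so that $\lambda$ is the graph of a factor map. A Monge transport is \emph{adapted} if $\varphi(\bY)$ depends only on $(Y_s)_{s\le0}$. It is \emph{invertible} if $\bY$ is also a function of $\bX$, that is, if the factor map is an isomorphism.

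\begin{theorem}[Existence]\label{th:exist}
For any coupling $\pi$ of $\mu$ and $\nu$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H_\pi(X|Y)\le H_\pi(Y|X)$.
\item There is a stationary Monge transport with one-site law $\pi$.
\item There is an adapted stationary Monge transport with $\Law(Y_t|\bX)=\pi_{X_t}$ a.s.\ for all $t$.
\end{enumerate}
\end{theorem}

In (iii), an observer of $\bX$ sees an i.i.d.\ sequence and has the same posterior for each $Y_t$ as if the pairs had been drawn independently from $\pi$. Yet no randomization is used.

\begin{theorem}[Invertibility]\label{th:iso}
There is an invertible stationary Monge transport with one-site law $\pi$ if and only if $H_\pi(X|Y)=H_\pi(Y|X)$.
\end{theorem}

Whenever we speak of martingales, $\sX=\sY=\R^d$ and $\mu,\nu$ have finite first moments. A \emph{stationary martingale transport} is a stationary transport with $\E[Y_0|\bX]=X_0$. If it is Monge, we call it a \emph{stationary MMT}.

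\begin{theorem}[Strassen's theorem with stationary maps]\label{th:mart}
A stationary MMT exists if and only if some $\pi\in\M(\mu,\nu)$ satisfies \eqref{eq:E}. It can then be chosen adapted and with one-site law $\pi$. If $\mu$ or $\nu$ has finite entropy, a stationary MMT exists if and only if
\[
 \mu\cx\nu\quad\text{and}\quad H(\mu)\le H(\nu).
\]
\end{theorem}

For $\pi\in\M(\mu,\nu)$, let $I_\pi(x)$ be the closed convex hull of the support of $\pi_x$.

\begin{theorem}[Stationary MMTs are dense]\label{th:dense}
Let $\mu\cx\nu$ and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $H(\mu)<\infty$ and $H(\mu)\le H(\nu)$.
\item For some $\pi\in\M(\mu,\nu)$, with positive probability $\Law(Y|I_\pi(X))$ is not purely atomic.
\end{enumerate}
Then the stationary MMTs form a weakly dense $G_\delta$ subset of the stationary martingale transports.
\end{theorem}

\begin{remark}
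By \citet[Theorem~2.1]{DT19}, there is $\hat\pi\in\M(\mu,\nu)$ such that $I_\pi\subseteq I_{\hat\pi}$ $\mu$-a.e.\ for every $\pi\in\M(\mu,\nu)$. The relative interiors of the sets $I_{\hat\pi}(x)$ are the irreducible components. Conjecture~5.1 of \citet{NWZ24} assumes that the disintegration of $\nu$ along these components is atomless. This implies (b): if the disintegration is taken under $\pi'\in\M(\mu,\nu)$, use $\pi=(\hat\pi+\pi')/2$.
\end{remark}

The existence and denseness assertions above all follow from one statement. Call a law of $(X_t,Y_t)_t$ \emph{causal} if each $Y_t$ is independent of $(X_s,Y_s)_{s<t}$. Given $\pi$, let $\cG\subseteq L^1(\pi)$ be any family, possibly empty, such that $\E_\pi[g(X,Y)|X]\le0$ for all $g\in\cG$. Denote by $\cC(\pi,\cG)$ the set of stationary transports with one-site law $\pi$ such that
\begin{equation}\label{eq:constraint}
 \E[g(X_0,Y_0)|\bX]\le0\quad\text{for all }g\in\cG,
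\end{equation}
and by $\cC_{\rm c}(\pi,\cG)$ its subset of causal transports. Both sets contain $\pi^\Z$.

\begin{theorem}[Monge transports are generic]\label{th:generic}
Let $\pi$ satisfy \eqref{eq:E}. The sets $\cC(\pi,\cG)$ and $\cC_{\rm c}(\pi,\cG)$ are weakly compact, and in each of them the Monge transports form a dense $G_\delta$ subset.
\end{theorem}

Three examples illustrate the scope of these results.

\begin{example}[No MMT, but a stationary MMT]
Let $\mu$ be uniform on $\{\pm a\}$ and $\nu$ uniform on $\{\pm1\}$, where $0<a<1$. There is no MMT, but the entropies agree. Thus a sequence of fair coin tosses can be recoded, deterministically and stationarily, into another one such that, given the whole new sequence, each toss agrees with the original with probability exactly $(1+a)/2$.
\end{example}

\begin{example}[Infinite entropies do not suffice]
As in \citet[Remark~5.2]{NWZ24}, let $\mu$ be uniform on $[0,1]\times\{0,\pm1\}$ and $\nu$ uniform on $[0,1]\times\{\pm2\}$. The unique martingale transport keeps the first coordinate fixed and satisfies $H(X|Y)-H(Y|X)=\log3-\log2>0$. Hence there is no stationary MMT, although $H(\mu)=H(\nu)=\infty$.
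\end{example}

\begin{example}[The maps need not be finitary]\label{ex:finitary}
Let $\nu$ be uniform on $\{\pm1\}$ and $\mu=\frac1{16}\delta_{-1}+\frac78\delta_0+\frac1{16}\delta_1$. Then $\mu\cx\nu$ and $H(\mu)<H(\nu)$, so stationary MMTs exist. Under none of them is there a word $w\in\{\pm1\}^{2r+1}$ such that $X_0=0$ a.s.\ on $\{(Y_t)_{|t|\le r}=w\}$. Indeed, the event $\{(X_t)_{|t|\le r}=w\}$ has positive probability. On it $X_0\neq0$, and the martingale property forces $(Y_t)_{|t|\le r}=w$. Thus, in contrast to the unconstrained theorem of \citet{KS79}, the output cannot be read off a finite window of random length.
\end{example}

\section{Applications and further properties}\label{se:appl}

\subsection{Monotone isomorphisms and other constraints}

\begin{corollary}[Monotone Ornstein theorem]\label{co:mono}
Let $\mu,\nu$ be laws on $\R$ with finite entropy, and let $\nu$ dominate $\mu$ stochastically. If $H(\mu)=H(\nu)$, there is an isomorphism $\bY\mapsto\bX$ from $\nu^\Z$ to $\mu^\Z$ with $X_t\le Y_t$ for all $t$. If $H(\mu)\le H(\nu)$, there is an adapted factor map with this property.
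\end{corollary}

\begin{proof}
Apply Theorems~\ref{th:exist} and~\ref{th:iso} to the quantile coupling, and use \eqref{eq:finite}.
\end{proof}

The same argument applies to optimal transport. Suppose that $H(\mu)<\infty$ and $H(\mu)\le H(\nu)$. Then every coupling is the one-site law of a stationary Monge transport, and every martingale transport is the one-site law of a stationary MMT. So for any Borel cost $c\ge0$, minimizing $\E[c(X_0,Y_0)]$ over stationary maps gives the Kantorovich value, with or without the martingale constraint, and each Kantorovich optimizer is realized by a map. In particular, the $\bar\rho$-distance of \citet{GNS75} between two i.i.d.\ processes on a finite alphabet with equal entropy is attained by an isomorphism.

The next statement is the stationary form of Conjectures~5.3 and~5.4 in \citet{NWZ24}. It is proved in Section~\ref{se:denseProof}.

\begin{corollary}\label{co:other}
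Let $\mu,\nu$ be laws on $\R$ with finite first moments. Suppose that $\nu$ is atomless, or that $H(\mu)<\infty$ and $H(\mu)\le H(\nu)$. Then Monge transports are weakly dense among the stationary transports with $\E[Y_0|\bX]\le X_0$, and also among those with $X_0\le Y_0$.
\end{corollary}

\subsection{Backward deterministic martingales}

Following \citet{NWZ24}, a process is \emph{backward deterministic} if each of its values determines all earlier ones. They showed that a real martingale with atomless marginals shares these marginals with a backward deterministic martingale. For sequences we can allow atoms and match the entire law of a Markov martingale.

\begin{corollary}\label{co:mimic}
For a Markov martingale $(M_n)_{n\in\N}$ in $\R^d$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H(M_n|M_{n+1})\le H(M_{n+1}|M_n)$ for all $n$.
\item There is a backward deterministic martingale $(\bX^n)_{n\in\N}$ in $(\R^d)^\Z$ with shift-invariant law such that each sequence $\bX^n$ is i.i.d.\ and each coordinate process $(X^n_t)_{n\in\N}$ has the law of $(M_n)_{n\in\N}$.
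\end{enumerate}
If the entropies $H(M_n)$ are finite, (i) says that they are nondecreasing.
\end{corollary}

\begin{proof}
Theorem~\ref{th:exist} shows that (ii) implies (i). Conversely, apply Theorem~\ref{th:exist}\,(iii) to each $\pi^n=\Law(M_n,M_{n+1})$, and let $(\bX^n)$ be the Markov chain having the resulting transports as laws of consecutive pairs. Then $\bX^n$ is a function of $\bX^{n+1}$, and
\[
 \Law(X^{n+1}_t|\bX^1,\dots,\bX^n)=\pi^n_{X^n_t}.
\]
This gives both the martingale property and the law of the coordinate processes.
\end{proof}

For example, the corollary applies to simple random walk and to the Gaussian random walk.

\subsection{The role of stationarity}

Without stationarity, a map can draw randomness from ever more distant sites. \citet{GP13} used this to thicken Bernoulli and Poisson processes deterministically. For martingale transport it removes every obstruction, as we show in Section~\ref{se:nonstat}.

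\begin{proposition}\label{pr:nonstat}
For every $\pi\in\M(\mu,\nu)$ there is a coupling of $\mu^\Z$ and $\nu^\Z$, not necessarily stationary, under which $\bX$ is a function of $\bY$ and $\Law(Y_t|\bX)=\pi_{X_t}$ for all $t$. In particular, an MMT from $\mu^\Z$ to $\nu^\Z$ exists if and only if $\mu\cx\nu$.
\end{proposition}

\section{Proofs of the main results}\label{se:proofs}

We write $(\xi,\eta)$ for a pair of finite strings with letters in $\sX$ and $\sY$, respectively. The maps $P_k$ are applied to strings letter by letter.

\subsection{The entropy balance}

\begin{lemma}\label{le:balance}
Let $\sigma=\Law(\xi,\eta)$ be a coupling of $\mu^n$ and $\nu^n$ under which each of the $n$ pairs of letters has law $\pi$. If $H_\pi(Y|X)<\infty$, then as $k\to\infty$,
\begin{equation}\label{eq:balance}
 nH_\pi(P_k(X)|Y)-H_\sigma(P_k(\xi)|\eta)\ \uparrow\ nH_\pi(Y|X)-H_\sigma(\eta|\xi).
\end{equation}
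If in addition \eqref{eq:E} holds, then $H_\sigma(\xi|\eta)\le H_\sigma(\eta|\xi)<\infty$.
\end{lemma}

\begin{proof}
Put $Z=P_k(\xi)$. Let $q(z|\eta)$ be the conditional probability of $\{Z=z\}$ under $\sigma$, and $p(\cdot|y)$ the conditional law of $P_k(X)$ given $Y=y$ under $\pi$. The string $\eta$ has the same law under $\sigma$ and $\pi^n$. Hence the relative entropy of $\sigma$ with respect to $\pi^n$, on the $\sigma$-field generated by $(Z,\eta)$, equals
\[
 \E_\sigma\Big[\log q(Z|\eta)-\sum_{i=1}^n\log p(Z_i|\eta_i)\Big].
\]
As each pair of letters has law $\pi$, this is the left-hand side of \eqref{eq:balance}. These $\sigma$-fields increase with $k$ and generate the Borel $\sigma$-field, so the relative entropies increase to the full relative entropy $D(\sigma\|\pi^n)$.

Now exchange the roles of the two marginals. Since $H_\sigma(\eta|\xi)\le nH_\pi(Y|X)<\infty$, both terms have finite limits, and we find $D(\sigma\|\pi^n)=nH_\pi(Y|X)-H_\sigma(\eta|\xi)$. This proves \eqref{eq:balance}. Under \eqref{eq:E}, the two terms on the left of \eqref{eq:balance} also have finite limits, and
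\[
 H_\sigma(\eta|\xi)-H_\sigma(\xi|\eta)=n\big(H_\pi(Y|X)-H_\pi(X|Y)\big)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}[Necessity]\label{le:nec}
The one-site law $\pi$ of a stationary Monge transport satisfies \eqref{eq:E}.
\end{lemma}

\begin{proof}
We may assume that $H_\pi(Y|X)<\infty$. Fix $k$ and let $N$ be the size of the range of $P_k$. As $X_0$ is a function of $\bY$, martingale convergence shows that $\delta_r:=H(P_k(X_0)|Y_{-r},\dots,Y_r)\to0$. Let $\sigma$ be the law of $(X_t,Y_t)_{1\le t\le n}$. Subadditivity and stationarity give $H_\sigma(P_k(\xi)|\eta)\le2r\log N+n\delta_r$. By \eqref{eq:balance},
\[
 H_\pi(P_k(X)|Y)\le H_\pi(Y|X)+\delta_r+\frac{2r\log N}{n}.
\]
Let $n$, then $r$, then $k$ tend to infinity.
\end{proof}

\subsection{Extracting and spending randomness}

The first lemma extracts fair bits from the $y$-letters. The bits are only approximately a function of these letters, but their independence properties are exact.

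\begin{lemma}[Keys]\label{le:key}
Let $(\xi^j,\eta^j)$, $j\ge1$, be i.i.d.\ pairs in Polish spaces, $0<a<H(\eta^1|\xi^1)$ and $\ee>0$. For arbitrarily large $m$ there are an integer $\kappa\ge am$, a Borel map $f$, and a uniform random element $K$ of $\{0,1\}^\kappa$, constructed from the first $m$ pairs and independent randomness, such that
\begin{enumerate}[(i)]
\item for each $j\le m$, $K$ is independent of $(\xi^1,\dots,\xi^m,\eta^j)$;
\item $\P\big(K\neq f(\eta^1,\dots,\eta^m)\big)\le\ee$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Borel map $Q$ with finite range, an integer $r\ge2$ and numbers $b,c$ such that
\[
 \frac{ar}{r-1}<b<c<H(Q(\eta^1)|\xi^1).
\]
We first consider a group of $s$ pairs. Write $\bar\xi=(\xi^1,\dots,\xi^s)$ and $W=(Q(\eta^1),\dots,Q(\eta^s))$, and let $p(w|\bar\xi)$ be the conditional probability of $\{W=w\}$. Call $w$ \emph{light} if $p(w|\bar\xi)\le2^{-cs}$, and let $\delta(\bar\xi)$ be the conditional probability that $W$ is not light. By the law of large numbers, $\E[\delta(\bar\xi)]\to0$ as $s\to\infty$.

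Let $N=2^{\lceil bs\rceil}$, and choose values $h(w)\in\{0,1\}^{\lceil bs\rceil}$ independently and uniformly at random. For fixed $\bar\xi$ and $u$, the sum of $p(w|\bar\xi)\one_{\{h(w)=u\}}$ over all light $w$ has mean $(1-\delta(\bar\xi))/N$ and variance at most $2^{-cs}/N$. Therefore the average over $h$ of
\[
 \sum_u\Big|\sum_wp(w|\bar\xi)\one_{\{h(w)=u\}}-\frac1N\Big|
\]
is at most $2\delta(\bar\xi)+(N2^{-cs})^{1/2}$. For every large $s$ we can thus fix $h$ so that the expected total variation distance between $\Law(h(W)|\bar\xi)$ and the uniform law is at most $\ee/r$. A maximal coupling, conditionally on $\bar\xi$, yields a uniform string $A$ that is independent of $\bar\xi$ and satisfies $\P(A\ne h(W))\le\ee/r$.

Let $m=rs$ and do this independently in $r$ consecutive groups, obtaining $A_1,\dots,A_r$. With $\oplus$ denoting bitwise addition modulo $2$, put
\[
 K=(A_1\oplus A_2,\ A_1\oplus A_3,\ \dots,\ A_1\oplus A_r).
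\]
Its length is $\kappa=(r-1)\lceil bs\rceil\ge am$, and (ii) holds by a union bound. Suppose that $j$ belongs to group $i$. Given $\xi^1,\dots,\xi^m$, $\eta^j$ and $A_i$, the strings $(A_l)_{l\ne i}$ are independent and uniform, and $K$ is a bijective function of them. So $K$ is conditionally uniform, which proves (i).
\end{proof}

The second lemma generates the $x$-letters from the $y$-letters and fair bits, in such a way that a limited number of bits nearly determines the result.

\begin{lemma}[Seeds]\label{le:seed}
Let $\sigma$ be a coupling of $\mu^n$ and $\nu^n$, and let $k\in\N$ and $\ee>0$. Given $m$, let $\bar\eta\sim\nu^{nm}$ and let $U=(U_1,U_2,\dots)$ be fair bits independent of $\bar\eta$. There is an integer $a\ge1$ such that for every $m\ge1$ there are Borel maps $F,G$ with the following properties:
\begin{enumerate}[(i)]
\item $(F(U,\bar\eta),\bar\eta)$ has law $\sigma^m$;
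\item $\P\big(P_k(F_t(U,\bar\eta))\neq G_t(U_1,\dots,U_{\lceil am\rceil},\bar\eta)\big)\le\ee$ for each $t\le nm$;
\item if $\sigma$ is causal, then $F_t(u,y)$ depends on $y$ only through $y_1,\dots,y_t$.
\end{enumerate}
If $H_\sigma(\xi|\eta)<\infty$, the same holds for any real $a>H_\sigma(\xi|\eta)$ and all sufficiently large $m$.
\end{lemma}

\begin{proof}
Identify $\sX$ with a Borel subset of $\R$. Let $q_t(\cdot|x_1,\dots,x_{t-1},y)$ be the conditional law under $\sigma^m$ of the $t$-th $x$-letter, given the earlier $x$-letters and all $y$-letters. If $\sigma$ is causal, so is $\sigma^m$. The $y$-letters after $t$ are then independent of all letters up to $t$, and we choose $q_t$ to depend on $y$ only through $y_1,\dots,y_t$. Both constructions below sample successively from $q_1,q_2,\dots$, so they satisfy (i) and (iii).

For the first assertion, begin with $m=1$. Split $U$ into $n$ independent uniform variables and apply the quantile functions of $q_1,\dots,q_n$. The finite-valued vector $P_k(F(U,\bar\eta))$ is measurable with respect to $(U,\bar\eta)$. For some integer $a$ it therefore agrees with a function of $(U_1,\dots,U_a,\bar\eta)$ outside an event of probability at most $\ee$. For general $m$, apply this construction $m$ times, using disjoint subsequences of $U$ that each begin with $a$ of the first $am$ bits.

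Now let $H_\sigma(\xi|\eta)<a'<a$. The laws $q_t$ are then a.s.\ purely atomic. Regard $U$ as a point of $[0,1]$ and define nested intervals as follows. Put $J_y(\emptyset)=[0,1]$. Divide $J_y(x_1,\dots,x_{t-1})$, up to a null set, into intervals $J_y(x_1,\dots,x_t)$, arranged in increasing order of $x_t$, with relative lengths $q_t(\{x_t\}|x_1,\dots,x_{t-1},y)$. Let $F(u,y)$ be the string $x$ with $u\in J_y(x)$. This is a Borel map, as it is obtained by composing quantile functions and affine rescalings.

The length of $J_y(x)$ is the conditional probability of $x$ given $y$ under $\sigma^m$. By the law of large numbers, the interval containing $U$ has length at least $2^{-a'm}$ with probability tending to one. For each $y$ there are at most $2^{a'm}$ such intervals, so $U$ lies within $2^{-am}$ of one of their endpoints with probability at most $4\cdot2^{(a'-a)m}$. Outside these two exceptional events, $F(U,\bar\eta)=F(U',\bar\eta)$, where $U'$ is $U$ truncated after $\lceil am\rceil$ bits. This proves (ii) for large $m$.
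\end{proof}

\subsection{Proof of Theorem~\ref{th:generic}}\label{se:genericProof}

Let $\cC$ stand for either $\cC(\pi,\cG)$ or $\cC_{\rm c}(\pi,\cG)$; we call the latter the causal case. The plan is to cut a given transport into words and group them into long blocks. The key of each block serves as the seed of the next, so that most $x$-letters can be decoded from the $y$-letters. The blocks are then placed on $\Z$ in such a way that their positions can be recovered from $\bY$.

\paragraph{Step I: reduction to an approximation.}
The couplings of $\mu^\Z$ and $\nu^\Z$ form a compact metrizable set in the weak topology. Stationarity, causality and the one-site law are preserved under weak limits. Condition~\eqref{eq:constraint} means that $\E[g(X_0,Y_0)\phi(\bX)]\le0$ for all bounded continuous $\phi\ge0$. This expectation is continuous on the couplings with one-site law $\pi$, because $g$ is an $L^1(\pi)$-limit of bounded continuous functions. Hence $\cC$ is compact.

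As the marginals are fixed, a similar approximation shows that $\lambda\mapsto\lambda(A\times B)$ is continuous for all Borel sets $A\subseteq\sX^\Z$ and $B\subseteq\sY^\Z$. Thus
\[
 \cO_k=\big\{\lambda:\ \lambda\big(P_k(X_0)\ne\psi(\bY)\big)<1/k\text{ for some Borel map }\psi\big\}
\]
is open. A stationary transport is Monge if and only if it lies in $\bigcap_k\cO_k$. By Baire's theorem, it suffices to prove the following.

\smallskip
\noindent\emph{Claim. Let $\lambda\in\cC$, $k,w\in\N$ and $\ee>0$. There are $\lambda'\in\cC$ and a Borel map $\psi$ such that $\lambda'(P_k(X_0)\ne\psi(\bY))\le4\ee$, and the laws of $(X_t,Y_t)_{|t|\le w}$ under $\lambda$ and $\lambda'$ differ by at most $2\ee$ in total variation.}
\smallskip

If $H_\pi(Y|X)=0$, then \eqref{eq:E} shows that $X$ is a function of $Y$, and we can take $\lambda'=\lambda$. So assume that $H_\pi(Y|X)>0$. Then $\nu$ is not a point mass, and we fix a Borel set $E\subseteq\sY$ with $0<\nu(E)<1$.

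\paragraph{Step II: a chain of blocks.}
Choose $n$ with $(2w+1)/(n+1)\le\ee$. Let $\sigma$ be the law of $(X_t,Y_t)_{1\le t\le n}$ under $\lambda$, and put $\rho=\sigma\otimes\pi$. A pair of strings with law $\rho$ is called a \emph{word}. Its first $n$ sites are \emph{ordinary} and its last site is \emph{spare}. The marginals of $\rho$ are $\mu^{n+1}$ and $\nu^{n+1}$, each site has law $\pi$, and the tower property gives
\begin{equation}\label{eq:word}
 \E_\rho[g(\xi_t,\eta_t)|\xi]\le0\qquad\text{for }g\in\cG,\ 1\le t\le n+1.
\end{equation}
In the causal case, $\sigma$ is causal. Moreover,
\[
 H_\rho(\eta|\xi)=H_\sigma(\eta|\xi)+H_\pi(Y|X).
\]
If $H_\pi(Y|X)<\infty$, this is strictly larger than $H_\sigma(\xi|\eta)$ by Lemma~\ref{le:balance}, and we choose $a$ strictly between the two. If $H_\pi(Y|X)=\infty$, we take $a$ from the first assertion of Lemma~\ref{le:seed}. In both cases $0<a<H_\rho(\eta|\xi)$. We can thus fix $m$ such that Lemma~\ref{le:key} applies to $\rho$, Lemma~\ref{le:seed} applies to $\sigma$, and $L:=m(n+1)$ satisfies $1/(1+L\nu(E))\le\ee$.

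Given a seed $S\in\{0,1\}^\kappa$, we produce a \emph{block} of $L$ sites, divided into $m$ words, using fresh independent randomness:
\begin{enumerate}[(1)]
\item Draw the $L$ $y$-letters independently from $\nu$.
\item Extend $S$ by fair bits to a sequence $U$. Obtain the $x$-letters at the ordinary sites by applying $F$ to $U$ and the $y$-letters at those sites.
\item At each spare site, draw the $x$-letter from its conditional law under $\pi$ given the $y$-letter there.
\item Construct the key $K$ from the $m$ words as in Lemma~\ref{le:key}.
\end{enumerate}
If $S$ is uniform, then the words are i.i.d.\ with law $\rho$, and $K$ is again uniform. Hence there is a stationary Markov chain of blocks, indexed by $\Z$, in which each seed is uniform and equals the key of the preceding block. Read from left to right, the chain has four properties.
\begin{enumerate}[(a)]
\item The $y$-letters are i.i.d.\ with law $\nu$. In the causal case, each is independent of all letters at earlier sites.
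\item The $x$-letters are i.i.d.\ with law $\mu$.
\item Given all $x$-letters of the chain, the $y$-part of any one word has the conditional law that $\rho$ prescribes given the $x$-part of that word.
\item At an ordinary site, $P_k$ of the $x$-letter agrees with a function of the $y$-letters of its own block and the preceding block, except with probability at most $2\ee$.
\end{enumerate}
Property (a) follows from (1) and Lemma~\ref{le:seed}\,(iii). For (d), substitute for the seed in $G$ the value of $f$ on the preceding block; this is possible as $\kappa\ge\lceil am\rceil$.

To see (b) and (c), fix $j\le m$. Let $V_i$ consist of all $x$-letters of block $i$ together with the $y$-part of its $j$-th word. By Lemma~\ref{le:key}\,(i), $V_i$ is independent of the key of block $i$. All later blocks are functions of that key and fresh randomness, so $V_i$ is independent of $(V_l)_{l>i}$. As this holds for every $i$, the $V_i$ are independent. Now (b) and (c) follow because the words within a block are i.i.d.\ with law $\rho$.

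\paragraph{Step III: placing the blocks.}
For $y\in\sY^\Z$, consider the following recursion for $c_t\in\{0,1,\dots,L\}$:
\begin{equation}\label{eq:clock}
 c_{t+1}=\begin{cases}\one_E(y_t)&\text{if }c_t=0,\\ c_t+1&\text{if }0<c_t<L,\\ 0&\text{if }c_t=L.\end{cases}
\end{equation}
If $y_{t-L},\dots,y_{t-1}\notin E$, then $c_t=0$ regardless of $c_{t-L}$. For $\nu^\Z$-a.e.\ $y$, such runs occur arbitrarily far in the past. So \eqref{eq:clock} has a unique two-sided solution $c(y)$. This solution commutes with the shift, and $c_t(y)$ depends only on $(y_s)_{s<t}$.

Let $(\bX',\bY')$ have law $\pi^\Z$ and be independent of the chain of blocks, and put $C=c(\bY')$. Call $t$ \emph{idle} if $C_t=0$. The other sites form runs of length $L$, infinitely many in both directions. Number the runs in order, run $0$ being the last one that starts at a site $t\le0$. Define $(\bX,\bY)$ by keeping $(X_t',Y_t')$ at the idle sites and writing block $i$ on run $i$. Let $\lambda'$ be the law of $(\bX,\bY)$.

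A shift changes the numbering of the runs by an integer that depends only on $\bY'$. Since the chain is stationary and independent of $(\bX',\bY')$, the law $\lambda'$ is stationary. From \eqref{eq:clock} we obtain $\P(C_0=l)=\nu(E)\P(C_0=0)$ for $1\le l\le L$. Hence
\begin{equation}\label{eq:idle}
 \P(C_0=0)=\frac1{1+L\nu(E)}\le\ee,\qquad C_0\text{ is uniform on }\{1,\dots,L\}\text{ given }C_0\neq0.
\end{equation}

\paragraph{Step IV: $\lambda'$ belongs to $\cC$.}
\emph{Marginals.} Let $\bX^*\sim\mu^\Z$ be independent of everything else. Define $\tilde X_t=X'_t$ at idle sites and $\tilde X_t=X^*_t$ elsewhere. By (b),
\begin{equation}\label{eq:same}
 \Law(\bX',\bY',\bX)=\Law(\bX',\bY',\tilde{\bX}).
\end{equation}
Let $\cH_t$ be generated by $(X_s',Y_s',X_s^*)_{s\le t}$. Since $C_t$ is $\cH_{t-1}$-measurable, the $\cH_t$-measurable variable $\tilde X_t$ has law $\mu$ and is independent of $\cH_{t-1}$. Thus $\bX\sim\mu^\Z$. The same argument, with (a) in place of (b), gives $\bY\sim\nu^\Z$.

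\emph{One-site law.} The pair $(X_0',Y_0')$ is independent of $C_0$, and so is the chain, every site of which has law $\pi$. Hence $(X_0,Y_0)\sim\pi$.

\emph{The constraints.} Let $g\in\cG$. By (c) and \eqref{eq:word}, the variable $g(X_0,Y_0)\one_{\{C_0\ne0\}}$ has nonpositive conditional expectation given $(\bX',\bY')$ and all $x$-letters of the chain. As $\bX$ is a function of these, the same is true given $\bX$.

It remains to treat $\Gamma:=g(X_0',Y_0')\one_{\{C_0=0\}}$, and by \eqref{eq:same} we may condition on $\tilde\bX$ instead of $\bX$. Since $(\tilde X_t)_{t>0}$ is independent of $\cH_0$, we have $\E[\Gamma|\tilde\bX]=\E[\Gamma|(\tilde X_t)_{t\le0}]$. This is nonpositive by the tower property, because
\[
 \E[\Gamma|\cH_{-1},X_0',X_0^*]=\one_{\{C_0=0\}}\int g(X_0',y)\,\pi_{X_0'}(\dd y)\le0.
\]

\emph{Causality, in the causal case.} Condition on $(X_s',Y_s')_{s<0}$. This determines $(C_s)_{s\le0}$ and the numbering of the runs up to site $0$. If $C_0=0$, then $Y_0=Y_0'$ has law $\nu$ and is independent of the chain. If $C_0=l\neq0$, then $Y_0$ is the $l$-th $y$-letter of block $0$, which by (a) has law $\nu$ and is independent of all earlier letters of the chain. In either case, the conditional law of $Y_0$ given $(X_s,Y_s)_{s<0}$ is $\nu$.

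\paragraph{Step V: the two estimates.}
By \eqref{eq:idle}, with probability at least $1-\ee-(2w+1)/(n+1)\ge1-2\ee$, the sites $-w,\dots,w$ are ordinary sites of a single word. This event depends only on $C$. Given $C$, on this event the law of $(X_t,Y_t)_{|t|\le w}$ is its law under $\lambda$, because $\lambda$ is stationary. This gives the total variation bound.

The recursion \eqref{eq:clock} reads $y_t$ only at idle sites, where $Y_t=Y_t'$. So $C$ also solves the recursion for $\bY$. As $\bY\sim\nu^\Z$, uniqueness yields $C=c(\bY)$ a.s. The positions of the blocks are therefore a function of $\bY$. The probability that site $0$ is idle or spare is at most $2\ee$. Otherwise (d) applies, as the chain is independent of $C$. We obtain a Borel map $\psi$ with $\P(P_k(X_0)\neq\psi(\bY))\le4\ee$. This proves the claim and the theorem.\qed

\subsection{Proofs of Theorems~\ref{th:exist}--\ref{th:mart}}

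\begin{proof}[Proof of Theorem~\ref{th:exist}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{le:nec}. Assume (i), and let $\cG$ consist of the functions $\pm(\one_B(y)-\pi_x(B))$ for Borel sets $B\subseteq\sY$. Then \eqref{eq:constraint} says that $\Law(Y_0|\bX)=\pi_{X_0}$. By Theorem~\ref{th:generic}, the nonempty set $\cC_{\rm c}(\pi,\cG)$ contains a Monge transport. Causality implies that $(Y_s)_{s>0}$ is independent of $(X_0,(Y_s)_{s\le0})$. Hence $\Law(X_0|(Y_s)_{s\le0})=\Law(X_0|\bY)=\delta_{X_0}$, so the transport is adapted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
Necessity follows by applying Lemma~\ref{le:nec} in both directions. Conversely, the definition of $\cC(\pi,\emptyset)$ is symmetric in the two marginals. If the conditional entropies agree, Theorem~\ref{th:generic} applies in both directions and yields two dense $G_\delta$ subsets of this nonempty compact metrizable space. They intersect, and every common element is invertible.
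\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mart}]
The one-site law of a stationary MMT lies in $\M(\mu,\nu)$ by the tower property and satisfies \eqref{eq:E} by Lemma~\ref{le:nec}. Conversely, if $\pi\in\M(\mu,\nu)$ satisfies \eqref{eq:E}, then the transport in Theorem~\ref{th:exist}\,(iii) has $\E[Y_0|\bX]=\int y\,\pi_{X_0}(\dd y)=X_0$. The last assertion follows from \eqref{eq:finite} and Strassen's theorem.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:dense} and Corollary~\ref{co:other}}\label{se:denseProof}

Each of the three constraints has the form \eqref{eq:constraint}. The family $\cG$ is $\{\pm(y_i-x_i):i\le d\}$ for martingales, $\{y-x\}$ for supermartingales, and $\{\one_{\{x>y\}}\}$ for the directional constraint. Let $\cS$ be the convex set of all stationary transports satisfying the constraint at hand. Call a coupling $\pi$ \emph{admissible} if $\pi^\Z\in\cS$, and \emph{spread} if $\pi_x$ fails to be purely atomic on a set of positive $\mu$-measure.

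\begin{lemma}\label{le:criterion}
Monge transports are dense in $\cS$ if $H(\mu)<\infty$ and $H(\mu)\le H(\nu)$, or if some admissible coupling is spread.
\end{lemma}

\begin{proof}
If $\lambda\in\cS$ has one-site law $\pi$, then $\lambda\in\cC(\pi,\cG)\subseteq\cS$. By Theorem~\ref{th:generic}, $\lambda$ is a limit of Monge elements of $\cS$ whenever $\pi$ satisfies \eqref{eq:E}. Under the first assumption this is always so, by \eqref{eq:finite}. If $\tilde\pi$ is admissible and spread, then $(1-\delta)\lambda+\delta\tilde\pi^\Z\in\cS$ has a spread one-site law, for which $H(Y|X)=\infty$ and \eqref{eq:E} holds. Let $\delta\to0$.
\end{proof}

Spread couplings will be obtained by \emph{pooling}. Given $(X,Y)\sim\pi$, an event $D$ and a Borel map $\Lambda$ on $\sX$, let $\tilde Y=Y$ off $D$. On $D$, draw $\tilde Y$ afresh from the conditional law of $Y$ given $\Lambda(X)$ and $D$. Then $\tilde Y\sim\nu$, and
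\begin{equation}\label{eq:pool}
 \Law(\tilde Y|X)\ge\P(D|X)\,\Law(Y|\Lambda(X),D).
\end{equation}
The next lemma allows us to pool without changing conditional means.

\begin{lemma}\label{le:tilt}
Let $\gamma$ be a law on $\R^d$ with finite first moment, and let $b$ lie in the relative interior of the closed convex hull of its support. There is a function $h:\R^d\to(0,1)$, depending measurably on $(\gamma,b)$, such that $\int h(y)(y-b)\,\gamma(\dd y)=0$.
\end{lemma}

\begin{proof}
Let $V$ be the linear space parallel to that convex hull. For $v\in V\setminus\{0\}$, we have $\langle v,y-b\rangle>0$ with positive $\gamma$-probability. Hence $v\mapsto\int\ln(1+e^{\langle v,y-b\rangle})\,\gamma(\dd y)$ is finite, differentiable, strictly convex and coercive on $V$. Its unique minimizer $v$ depends measurably on $(\gamma,b)$. The first-order condition is the assertion for $h(y)=1/(1+e^{-\langle v,y-b\rangle})$.
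\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
The $G_\delta$ property was shown in Step~I of Section~\ref{se:genericProof}. By Lemma~\ref{le:criterion}, it remains to find a spread martingale transport under (b).

Put $\Lambda=I_\pi$ and $b(X)=\E[X|\Lambda(X)]$. The barycenter $x$ of $\pi_x$ lies in the relative interior of $\Lambda(x)$. This set is convex, so it also contains $b(x)$. Let $h(x,\cdot)$ be given by Lemma~\ref{le:tilt} for $(\pi_x,b(x))$, and let $D$ be an event with $\P(D|X,Y)=h(X,Y)$. Then $\E[(Y-b(X))\one_D|X]=0$. As $b(X)$ is a function of $\Lambda(X)$, it is the barycenter of $\Law(Y|\Lambda(X),D)$. Pooling thus gives
\[
 \E[\tilde Y\one_D|X]=b(X)\P(D|X)=\E[Y\one_D|X],
\]
so that $(X,\tilde Y)$ is a martingale transport. Since $h>0$, we have $\P(D|X)>0$, and the measures $\Law(Y|\Lambda(X),D)$ and $\Law(Y|\Lambda(X))$ are a.s.\ equivalent. By \eqref{eq:pool} and (b), the new transport is spread.
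\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:other}]
By Lemma~\ref{le:criterion} we may assume that $\nu$ is atomless, and also that there is an admissible $(X,Y)\sim\pi$. If $\mu=\nu$, either constraint forces $\bX=\bY$. Let $\mu\ne\nu$. We pool with constant $\Lambda$ on an event $D$ of positive probability. As $\Law(Y|D)$ is atomless, the result is spread, and we only need to keep it admissible.

For the directional constraint, take $D=\{X<b<Y\}$ for a suitable $b\in\R$. For the supermartingale constraint there are two cases. If $Y$ is a function of $X$, then $Y\le X$, and we take $D=\{Y<b<X\}$ for a suitable $b$. Otherwise, some $b\in\R$ is interior to the convex hull of the support of $\pi_x$ for all $x$ in a set of positive measure. On that set, define $h(x,\cdot)$ by Lemma~\ref{le:tilt} for $(\pi_x,b)$, and put $h=0$ elsewhere. Pooling on an event with $\P(D|X,Y)=h(X,Y)$ preserves $\E[Y|X]$, as in the previous proof.
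\end{proof}

\subsection{Proof of Proposition~\ref{pr:nonstat}}\label{se:nonstat}

If $H_\pi(Y|X)=0$, the martingale property gives $X=Y$ and there is nothing to prove. Assume that $H_\pi(Y|X)>0$. Let $\cC'$ be the set of all couplings of $\mu^\Z$ and $\nu^\Z$ with $\Law(Y_t|\bX)=\pi_{X_t}$ for every $t$. As in Step~I, $\cC'$ is nonempty and compact. By Baire's theorem it suffices to show the following: given $\lambda\in\cC'$, $k,w\in\N$ and $\ee>0$, some $\lambda'\in\cC'$ agrees with $\lambda$ on the sites $|t|\le w$ and makes each $P_k(X_t)$, $|t|\le w$, a function of $\bY$ up to probability $2\ee$.

Apply the first assertion of Lemma~\ref{le:seed}, with $m=1$, to the law $\sigma$ of $(X_t,Y_t)_{|t|\le w}$ under $\lambda$. This specifies a finite number of seed bits. On the sites $|t|>w$, place i.i.d.\ pairs with law $\pi$, and use Lemma~\ref{le:key} to extract from finitely many of them a key $K$ with at least that many bits. On the sites $|t|\le w$, draw fresh $y$-letters and generate the $x$-letters by $F$, from $K$ extended by fresh bits.

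The inner sites then have law $\sigma$. By Lemma~\ref{le:key}\,(i), they are independent of the vector formed by all outer $x$-letters and any one outer $y$-letter. Hence the resulting coupling $\lambda'$ lies in $\cC'$. The error bound follows from Lemma~\ref{le:key}\,(ii) and Lemma~\ref{le:seed}\,(ii). The last assertion of the proposition now follows from Strassen's theorem.\qed

\section{Concluding remarks}\label{se:concl}

\paragraph{Other index sets.}
The maps of Theorems~\ref{th:exist} and~\ref{th:iso} can be applied along the cosets of an infinite cyclic subgroup. Their existence assertions therefore extend to i.i.d.\ fields over $\Z^d$, and over any countable group with an element of infinite order. The proof of necessity, on the other hand, uses that intervals have small boundaries. On a nonamenable group all nontrivial Bernoulli shifts factor onto one another \citep{Bo19}, and we expect the situation to resemble Proposition~\ref{pr:nonstat}.

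\begin{conjecture}
Let $G$ be a countable nonamenable group and $\mu\cx\nu$. Then there is a $G$-equivariant MMT from $\mu^G$ to $\nu^G$.
\end{conjecture}

\paragraph{Finitary maps.}
Our maps come from a category argument and are not explicit. Example~\ref{ex:finitary} shows that finitary maps may fail to exist even when \eqref{eq:E} is strict. We do not know which couplings on finite alphabets admit them.

\paragraph{Dependent sequences.}
Independence of the letters enters in the entropy balance and in the insertion of spare and idle sites. It would be interesting to determine all stationary processes that are conditional expectations of a given i.i.d.\ sequence with respect to a shift-invariant $\sigma$-field. Theorem~\ref{th:mart} identifies those that are themselves i.i.d.

\begin{thebibliography}{99}
\small

\bibitem[Ball(2005)]{B05}
Ball, K. (2005). Monotone factors of i.i.d.\ processes. \emph{Israel J. Math.} 150, 205--227.

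\bibitem[Beiglb\"ock et~al.(2013)]{BHP13}
Beiglb\"ock, M., Henry-Labord\`ere, P. and Penkner, F. (2013). Model-independent bounds for option prices---a mass transport approach. \emph{Finance Stoch.} 17, 477--501.

\bibitem[Bennett et~al.(1995)]{BBCM95}
Bennett, C.~H., Brassard, G., Cr\'epeau, C. and Maurer, U.~M. (1995). Generalized privacy amplification. \emph{IEEE Trans. Inform. Theory} 41, 1915--1923.

\bibitem[Bowen(2019)]{Bo19}
Bowen, L. (2019). Finitary random interlacements and the Gaboriau--Lyons problem. \emph{Geom. Funct. Anal.} 29, 659--689.

\bibitem[Burton et~al.(2000)]{BKS00}
Burton, R.~M., Keane, M.~S. and Serafin, J. (2000). Residuality of dynamical morphisms. \emph{Colloq. Math.} 84/85, 307--317.

\bibitem[Burton and Rothstein(1977)]{BR77}
Burton, R. and Rothstein, A. (1977). Isomorphism theorems in ergodic theory. Technical report, Oregon State University.

\bibitem[De~March and Touzi(2019)]{DT19}
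De~March, H. and Touzi, N. (2019). Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Ann. Probab.} 47, 1726--1774.

\bibitem[del~Junco(1990)]{dJ90}
del~Junco, A. (1990). Bernoulli shifts of the same entropy are finitarily and unilaterally isomorphic. \emph{Ergodic Theory Dynam. Systems} 10, 687--715.

\bibitem[Ercan(2026)]{E26}
Ercan, E. (2026). Vector balancing in convex order. Preprint, arXiv:2609.38228.

\bibitem[Galichon et~al.(2014)]{GHT14}
Galichon, A., Henry-Labord\`ere, P. and Touzi, N. (2014). A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options. \emph{Ann. Appl. Probab.} 24, 312--336.

\bibitem[Gray et~al.(1975)]{GNS75}
Gray, R.~M., Neuhoff, D.~L. and Shields, P.~C. (1975). A generalization of Ornstein's $\bar d$ distance with applications to information theory. \emph{Ann. Probab.} 3, 315--328.

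\bibitem[Gurel-Gurevich and Peled(2013)]{GP13}
Gurel-Gurevich, O. and Peled, R. (2013). Poisson thickening. \emph{Israel J. Math.} 196, 215--234.

\bibitem[Han and Hoshi(1997)]{HH97}
Han, T.~S. and Hoshi, M. (1997). Interval algorithm for random number generation. \emph{IEEE Trans. Inform. Theory} 43, 599--611.

\bibitem[Keane and Smorodinsky(1979)]{KS79}
Keane, M. and Smorodinsky, M. (1979). Bernoulli schemes of the same entropy are finitarily isomorphic. \emph{Ann. of Math.} 109, 397--406.

\bibitem[Nutz et~al.(2024)]{NWZ24}
Nutz, M., Wang, R. and Zhang, Z. (2024). Martingale transports and Monge maps. \emph{Ann. Appl. Probab.} 34, 5556--5577. arXiv:2209.14432.

\bibitem[Ornstein(1970a)]{O70a}
Ornstein, D. (1970a). Bernoulli shifts with the same entropy are isomorphic. \emph{Adv. Math.} 4, 337--352.

\bibitem[Ornstein(1970b)]{O70b}
Ornstein, D. (1970b). Two Bernoulli shifts with infinite entropy are isomorphic. \emph{Adv. Math.} 5, 339--348.

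\bibitem[Pratelli(2007)]{P07}
Pratelli, A. (2007). On the equality between Monge's infimum and Kantorovich's minimum in optimal mass transportation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43, 1--13.

\bibitem[Quas and Soo(2016)]{QS16}
Quas, A. and Soo, T. (2016). A monotone Sinai theorem. \emph{Ann. Probab.} 44, 107--130.

\bibitem[Sinai(1964)]{Si64}
Sinai, Ya.~G. (1964). On a weak isomorphism of transformations with invariant measure. \emph{Mat. Sb.} 63, 23--42.

\bibitem[Soo(2017)]{So17}
Soo, T. (2017). A monotone isomorphism theorem. \emph{Probab. Theory Related Fields} 167, 1117--1136.

\bibitem[Strassen(1965)]{S65}
Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 423--439.

\end{thebibliography}

\end{document}
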